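\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A decidable theory of addition and norms in the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ordered additive group of $\QQ$, expanded by all $p$-adic
valuations and by the set of norms from every number field, has a decidable
first-order theory. The proof is unconditional and eliminates quantifiers
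effectively. It follows that the analogue of B\"uchi's problem over $\QQ$ has a
negative answer for quadratic forms of rank at least two: their value sets,
together with addition, do not define multiplication. We also show that the
non-norms from a nontrivial Galois extension, which for quadratic fields are
known to be diophantine, have no positive existential definition from addition
and norms.
\end{abstract}

\maketitle

\section{Introduction}

By Matiyasevich's theorem \cite{Mat}, no algorithm decides whether a polynomial
equation has a solution in $\ZZ$. The same has recently been shown for solutions
in $\QQ$ \cite{OAI}, and $\ZZ$ is in fact diophantine over $\QQ$ \cite{BB}. It is
natural to ask how much nonlinear arithmetic can be added to linear algebra over
$\QQ$ before undecidability sets in.

The classical question of this kind is due to B\"uchi. He asked whether
multiplication can be recovered existentially from addition and the set of
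squares; see \cite{PPV} for a survey. Vojta \cite{Voj} showed that the
Bombieri--Lang conjecture gives a positive answer over $\ZZ$ and over number
fields. We study the same question with the squares replaced by the sums of two
squares, or more generally by the values of norm forms.

\begin{defn}
For a number field $L$, put $N_L:=\Nm_{L/\QQ}(L^\times)$. Let $\LL$ be the
language with the following symbols, each given its natural meaning in $\QQ$:
\begin{enumerate}
\item $0$, $1$, $+$, $<$, and multiplication by each fixed $a\in\QQ$;
\item for each prime $p$, the relation $v_p(x)\le v_p(y)$, where $v_p(0)=\infty$;
\item for each prime $p$ and each $m\ge1$, the relation ``$x$ is a nonzero
$m$-th power in $\QQ_p$'';
\item for each number field $L$, specified by an irreducible polynomial, the
relation $x\in N_L$. We call these the \emph{norm predicates}.
\end{enumerate}
\end{defn}

Without the norm predicates, only finitely many completions enter any given
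formula. Linear problems of this local kind were studied by Weispfenning
\cite{Wei}, and Fehm and Touchard \cite{FT} have proved decidability results for
linear theories of global fields with absolute values. A norm predicate is
different, since it imposes a condition at infinitely many primes.

Some decidable theories with such predicates are known. Kaplan and Shelah
\cite{KS} proved that the additive group of $\ZZ$ with a predicate for the primes
and their negatives is decidable, assuming Dickson's conjecture. Bhardwaj and Tran
\cite{BT} treated $\ZZ$ and $\QQ$ with predicates for being square-free, without
any hypothesis. For norms, the work of Browning, Matthiesen and Skorobogatov
\cite{BMS} and of Browning and Matthiesen \cite{BM} decides when pairwise
non-proportional linear forms can simultaneously take values that are norms. This
does not cover negations or alternations of quantifiers. To our knowledge, the
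decidability of the full theory was not known even for the single predicate
$N_{\QQ(i)}$.

Our main result, proved in Section~\ref{sec:main}, treats all number fields at
once.

\begin{thm}\label{main}
There is an algorithm that converts each $\LL$-formula into a quantifier-free
$\LL$-formula equivalent to it in $\QQ$. The first-order $\LL$-theory of $\QQ$ is
decidable.
\end{thm}

The main point is that distinct translates $x-e_1,\dots,x-e_r$ behave
independently with respect to the norm predicates, apart from constraints at a
finite set of places that does not depend on the $e_i$. The norm sets thus
resemble the generic predicates of Chatzidakis and Pillay \cite{CP}. The analytic
input is the theorem of Browning and Matthiesen, which rests on work of Green, Tao
and Ziegler.

That theorem produces norms, while we must also produce non-norms. A non-norm is
usually detected at some prime, and no fixed prime will serve for all values of
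the parameters $e_i$. Moreover, the Hasse norm principle can fail when $L$ is not
cyclic. We handle both problems by exchanging the prime factors of a rational
number for other primes with the same Frobenius class in a suitable class field.
The device of controlling a splitting type and an ideal class with one application
of Chebotarev's theorem is taken from the definability arguments of Park
\cite{Par} and of Eisentr\"ager and Morrison \cite{EM}.

In Section~\ref{sec:cons} we derive two consequences. The first concerns the
analogue of B\"uchi's problem.

\begin{thm}\label{quad}
Expand $(\QQ,+,<,0,1)$ by the value sets $q(\QQ^m)$ of all nondegenerate rational
quadratic forms $q$ in $m\ge2$ variables. The resulting structure has a decidable
theory, and multiplication is not definable in it.
\end{thm}

The second describes the definable sets. Koenigsmann \cite{Koe} proved that the
non-norms from quadratic extensions are diophantine over $\QQ$, and this was
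extended to global fields of characteristic not $2$ in \cite{EM}. Part (2) below
shows that such a definition needs more than addition and norms.

\begin{thm}\label{sets}
Let $L\ne\QQ$ be a Galois number field.
\begin{enumerate}
\item The closure in $\RR$ of an $\LL$-definable subset of $\QQ$ is a finite union
of points and intervals. In particular, $\ZZ$ is not $\LL$-definable.
\item The set $\QQ^\times\setminus N_L$ is not defined by any existential
$\LL$-formula in which no norm predicate is negated.
\item The formula $x-y\in N_L$ has the independence property.
\end{enumerate}
\end{thm}

Our results say nothing about B\"uchi's original case of squares. They also do not
extend to $\ZZ$, for a reason given in Remark~\ref{integers}.

\section{Norms and class field theory}\label{sec:cft}

This section concerns a single rational number. We show that its prime factors can
be moved without changing its behaviour with respect to finitely many norm
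predicates.

\subsection{Background and definitions}

Fix the following data.
\begin{enumerate}
\item A finite set $\PP$ of pairs $(a,L)$, where $a\in\QQ^\times$ and $L$ is a
number field.
\item A Galois number field $M$ containing $\sqrt{-1}$ and every $L$ that occurs
in $\PP$. Its degree $n$ is even.
\item A finite set $S$ of places of $\QQ$ containing $\infty$, the primes that
ramify in $M$, and the primes $p$ with $v_p(a)\neq0$ for some $(a,L)\in\PP$.
\end{enumerate}
We call $(\PP,M,S)$ a \emph{frame}. For each $L$ occurring in $\PP$ we have
$\QQ^{\times n}\subseteq N_M\subseteq N_L$.

\begin{defn}
The \emph{type} $\tau(z)$ of $z\in\QQ^\times$ consists of the set
\[
\{(a,L)\in\PP: az\in N_L\}
\]
together with the classes of $z$ in $\QQ_v^\times/\QQ_v^{\times n}$ for $v\in S$.
\end{defn}

There are finitely many types, and $\tau(z)$ is unchanged when $z$ is multiplied
by an element of $\QQ^{\times n}$. The type of a given $z$ can be computed, because
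there is an algorithm that decides whether a given rational number is a norm from
a given number field; see \cite{Sim}.

Put
\[
f:=\prod_{p\in S\setminus\{\infty\}}p^{2v_p(n)+1}.
\]
By Hensel's lemma, a positive rational number congruent to $1$ modulo $f$ is an
$n$-th power in $\QQ_v$ for every $v\in S$.

Let $H$ be the smallest Galois number field containing the $f$-th roots of unity
and the narrow Hilbert class field of each $L$ in $\PP$. Then $H$ is unramified
outside $S$. For a prime $p\notin S$, write $[p]$ for its Frobenius conjugacy class
in $\Gal(H/\QQ)$. By Chebotarev's theorem, every conjugacy class equals $[p]$ for
infinitely many $p$.

Finally, let $h$ be a common multiple of $\varphi(f)$ and of the narrow class
numbers of the fields $L$. The field $H$, the integer $h$ and the classes $[p]$ can
all be computed from the frame; see \cite{Coh}.

\subsection{Moving prime factors}

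\begin{lem}\label{match}
Let $L$ occur in $\PP$, and let $p,p'\notin S$ be primes with $[p]=[p']$. There is
a bijection between the primes of $L$ above $p$ and those above $p'$ that
preserves residue degrees and narrow ideal classes.
\end{lem}

\begin{proof}
Choose primes $\fP\mid p$ and $\fP'\mid p'$ of $H$ with the same Frobenius element
$\sigma$. Put $G=\Gal(H/\QQ)$ and $A=\Gal(H/L)$. The primes of $L$ above $p$
correspond to the double cosets $Ag\langle\sigma\rangle$ in $G$, the coset of $g$
giving $\qq=g\fP\cap L$.

The residue degree of $\qq$ is the least $d\ge1$ with $g\sigma^dg^{-1}\in A$, and
$g\sigma^dg^{-1}$ is the Frobenius element of $g\fP$ over $L$. Its restriction to
the narrow Hilbert class field of $L$ is the Artin symbol of $\qq$, which
determines the narrow class of $\qq$. The same description holds for
$g\fP'\cap L$. Hence $g\fP\cap L\mapsto g\fP'\cap L$ is the required bijection.
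\end{proof}

\begin{lem}\label{dichotomy}
Let $p_0,\dots,p_h\notin S$ be primes with the same Frobenius class, let
$e\in\ZZ$, and put
\[
u:=(p_1/p_0)^e,\qquad u':=(p_1\cdots p_h)^e .
\]
\begin{enumerate}
\item Both $u$ and $u'$ are $n$-th powers in $\QQ_v$ for all $v\in S$.
\item For each $L$ in $\PP$, either $u,u'\in N_L$, or no element of $N_L$ has
valuation $e$ at any of $p_0,\dots,p_h$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H$ contains the $f$-th roots of unity, the $p_j$ are congruent to one
another modulo $f$. As $\varphi(f)\mid h$, both $u$ and $u'$ are positive and
congruent to $1$ modulo $f$. This gives (1).

For (2), suppose that $\alpha\in L^\times$ and $v_{p_l}(\Nm\alpha)=e$ for some $l$.
The part of the ideal $(\alpha)$ supported above $p_l$ has norm $p_l^e$.
Transporting it by Lemma~\ref{match} gives fractional ideals $\fa_0,\dots,\fa_h$ of
$L$ that lie in one narrow class and satisfy $\Nm\fa_j=p_j^e$. Since $h$ is a
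multiple of the narrow class number, both $\fa_1\fa_0^{-1}$ and
$\fa_1\cdots\fa_h$ have totally positive generators. The norms of these generators
are positive, so they equal $u$ and $u'$.
\end{proof}

\begin{prop}\label{types}
Fix a frame.
\begin{enumerate}
\item Let $z\in\QQ^\times$, and let $T$ be a finite set of primes outside $S$.
There is $c\in\QQ^\times$ with $\tau(c)=\tau(z)$ and $v_p(c)=0$ for all $p\in T$.
\item One can compute a finite set $Z\subseteq\QQ^\times$ with
$\tau(Z)=\tau(\QQ^\times)$.
\end{enumerate}
\end{prop}

\begin{proof}
We describe two operations on $z$ that preserve its type.

\smallskip\noindent\textbf{Exchange.}
Let $p_0\notin S$ and $e=v_{p_0}(z)\ne0$. Choose a prime $p_1\notin S$ with
$[p_1]=[p_0]$ and $v_{p_1}(z)=0$, and put $z'=z(p_1/p_0)^e$. We apply
Lemma~\ref{dichotomy}, with any further primes $p_2,\dots,p_h$ from the same class.
By part (1), $z$ and $z'$ have the same local classes at $S$.

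Let $(a,L)\in\PP$. If $(p_1/p_0)^e\in N_L$, then $az\in N_L$ exactly when
$az'\in N_L$. Otherwise neither is a norm, by part (2) of the lemma, because
$v_{p_0}(az)=v_{p_1}(az')=e$. Thus $\tau(z')=\tau(z)$.

\smallskip\noindent\textbf{Deletion.}
Suppose that $p_0,\dots,p_h\notin S$ are distinct primes with the same Frobenius
class, and that $z$ has the same valuation $e$ at each of them. Put
$z'=z(p_1\cdots p_h)^{-e}$. Again the local classes at $S$ agree. For
$(a,L)\in\PP$, either $z/z'\in N_L$, or neither $az$ nor $az'$ is a norm, because
both have valuation $e$ at $p_0$. Thus $\tau(z')=\tau(z)$.

\smallskip
Part (1) follows by exchanging each prime of $T$ that occurs in $z$ for a prime
outside $T$.

For (2), find by search a set $\Pi$ of primes outside $S$ that contains exactly
$(n-1)h$ primes from each Frobenius class. Let $Z$ consist of the numbers
\[
\pm\prod_{p\in \Pi\cup(S\setminus\{\infty\})}p^{e_p},\qquad 0\le e_p<n .
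\]
Let $z\in\QQ^\times$. After multiplying by an $n$-th power, we may assume that all
valuations of $z$ lie in $\{0,\dots,n-1\}$. After repeated deletions, $z$ has at
most $(n-1)h$ prime factors in each Frobenius class. Exchanges preserve both
properties. We use them first to make $z$ prime to $\Pi$, and then to replace its
prime factors outside $S$ by distinct elements of $\Pi$. The result lies in $Z$ and
has type $\tau(z)$.
\end{proof}

\section{The theory of addition and norms is decidable}\label{sec:main}

Section~\ref{sec:local} eliminates a quantifier at a single place, and
Section~\ref{sec:indep} passes from local to rational solutions. We combine the
two in Section~\ref{sec:proof}.

\subsection{Conditions at one place}\label{sec:local}

The terms of $\LL$ are affine linear forms with rational coefficients. Single out a
variable $x$, and write $y$ for the tuple of the other variables. Every term that
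involves $x$ has the form $a(x-e(y))$, where $a\in\QQ^\times$ and $e$ is a term.
We call the terms $e$ arising in this way from a formula its \emph{centres}.

\begin{defn}
An \emph{$\infty$-formula} is a Boolean combination of equations and inequalities
between terms. For a prime $p$, a \emph{$p$-formula} is a Boolean combination of
equations and of the atomic formulas that refer to $v_p$ or to powers in $\QQ_p$.
\end{defn}

A $v$-formula can be evaluated in $\QQ_v$, and at rational arguments this agrees
with its value in $\QQ$. The next lemma is an instance of the method of test
points, as in \cite{Wei}.

\begin{lem}\label{local}
Let $\theta(x,y)$ be a $v$-formula with centres $e_1,\dots,e_r$.
\begin{enumerate}
\item For fixed $y$, the truth value of $\theta(x,y)$ is locally constant in $x$ on
$\QQ_v\setminus\{e_1(y),\dots,e_r(y)\}$.
\item One can compute a $v$-formula that is equivalent in $\QQ_v$ to
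$\exists x\,\theta(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because signs, valuations and classes modulo $m$-th powers are
locally constant on $\QQ_v^\times$.

For (2) we may assume $r\ge1$. It is enough to compute finitely many terms $t(y)$
such that, whenever $\theta(x,y)$ has a solution $x\in\QQ_v$, one of the $t(y)$ is
a solution. For $v=\infty$, take the terms $e_i$, $e_i\pm1$ and $(e_i+e_j)/2$.

Now let $v=p$. Let $\Lambda$ consist of the term $1$, the terms of $\theta$ that do
not involve $x$, and the differences $e_i-e_j$. Let $m$ be a common multiple of the
exponents of the power predicates in $\theta$. Choose $k\geq 1$ such that
$U:=1+p^k\ZZ_p$ consists of $m$-th powers, and such that $k>2|v_p(a)|$ for every
term $a(x-e_i)$ of $\theta$. Put
\[
R:=\{p^bw:\ |b|\le k+m,\ 0<w<p^k,\ p\nmid w\}.
\]
We claim that the terms $e_i$ and $e_i+\rho\lambda$, with $\rho\in R$ and
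$\lambda\in\Lambda$, suffice.

Fix $y$, and let $x$ be a solution different from all the $e_j$. Choose $i$ with
$v_p(x-e_i)$ maximal and put $\delta=x-e_i$. Let $\Gamma$ be the set of valuations
of the nonzero numbers $\lambda(y)$, for $\lambda\in\Lambda$. It is finite and
contains $0$.

We first arrange that $v_p(\delta)$ is within $k+m$ of $\Gamma$. Call
$\delta'\in\QQ_p^\times$ \emph{remote} if $v_p(\delta')$ has distance more than $k$
from $\Gamma$. For remote $\delta'$ and $x'=e_i+\delta'$, we have
\[
x'-e_j\in
\begin{cases}
\delta'\,U &\text{if } v_p(e_i-e_j)>v_p(\delta'),\\
(e_i-e_j)\,U &\text{if } v_p(e_i-e_j)<v_p(\delta').
\end{cases}
\]
In particular, $v_p(x'-e_i)$ is maximal among the $v_p(x'-e_j)$. By the choice of
$k$, the truth value of $\theta(x',y)$ depends only on the class of $\delta'$
modulo $m$-th powers and on which elements of $\Gamma$ lie below $v_p(\delta')$.
So, as long as $v_p(\delta)$ has distance more than $k+m$ from $\Gamma$, we may
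multiply $\delta$ by $p^m$ or $p^{-m}$ to move its valuation towards a nearest
element of $\Gamma$. This preserves both $\theta$ and the maximality of
$v_p(x-e_i)$.

We may therefore assume that $|v_p(\delta/\lambda(y))|\le k+m$ for some
$\lambda\in\Lambda$. Choose $\rho\in R$ with $\rho\lambda(y)\in\delta U$, and put
$x'=e_i+\rho\lambda(y)$. For every $j$,
\[
v_p(x'-x)\ \ge\ v_p(\delta)+k\ \ge\ v_p(x-e_j)+k .
\]
Hence $x'-e_j\in(x-e_j)U$ for all $j$, and $\theta(x',y)$ holds.
\end{proof}

\subsection{Prescribing the types of translates}\label{sec:indep}

We use the following theorem. The case of quadratic fields is in \cite{BMS}.

\begin{thm}[{Browning--Matthiesen \cite[Theorem 1.3]{BM}}]\label{BM}
Let $K_1,\dots,K_r$ be number fields of degree greater than $1$. Let $s\ge2$, and
let $f_1,\dots,f_r\in\QQ[u_1,\dots,u_s]$ be pairwise non-proportional linear
forms. Then the variety over $\QQ$ defined by
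\[
0\ne\Nm_{K_i/\QQ}(\mathbf{y}_i)=f_i(u_1,\dots,u_s),\qquad 1\le i\le r,
\]
satisfies the Hasse principle and weak approximation.
\end{thm}

Here $\mathbf{y}_i$ is the vector of coordinates of an element of $K_i$ in a fixed
basis. In the next proposition it is essential that $S$ belongs to the frame, so
that it does not depend on the $e_i$.

\begin{prop}\label{indep}
Fix a frame $(\PP,M,S)$. Let $e_1,\dots,e_r\in\QQ$ be distinct, and let
$z_1,\dots,z_r\in\QQ^\times$. Suppose that for each $v\in S$ we are given
$x_v\in\QQ_v$ with
\[
x_v-e_i\in z_i\,\QQ_v^{\times n},\qquad 1\le i\le r.
\]
Then there is $x\in\QQ$, as close as we wish to $x_v$ for all $v\in S$, such that
$\tau(x-e_i)=\tau(z_i)$ for $1\le i\le r$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{types}(1) to $z_1,\dots,z_r$ in turn. We obtain $c_i$ with
$\tau(c_i)=\tau(z_i)$ and with the following property. If $p\notin S$ and
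$v_p(c_i)\ne0$, then the $c_j$ and the differences $e_i-e_j$, for $j\ne i$, are all
$p$-adic units.

Consider the variety
\[
V:\qquad 0\ne\Nm_{M/\QQ}(\mathbf{y}_0)=w,\qquad
0\ne\Nm_{M/\QQ}(\mathbf{y}_i)=\frac{u-e_iw}{c_i}\quad(1\le i\le r).
\]
The $r+1$ linear forms in $u,w$ are pairwise non-proportional, since the $e_i$ are
distinct. We check that $V$ has points everywhere locally. Every $n$-th power in
$\QQ_v^\times$ is a norm from $M\otimes\QQ_v$. For $p\notin S$ so is every unit,
because $p$ is unramified in $M$.

\smallskip\noindent\textbf{Case 1.} Let $v\in S$, and take $(u,w)=(x_v,1)$. As
$c_i$ and $z_i$ have the same class modulo $n$-th powers in $\QQ_v$, all the forms
take values in $\QQ_v^{\times n}$.

\smallskip\noindent\textbf{Case 2.} Let $p\notin S$, and suppose that all the $c_i$
are $p$-adic units. Take $(u,w)=(1,p^{nk})$ with $k$ large. Then $w$ is an $n$-th
power, and the other forms take unit values.

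\smallskip\noindent\textbf{Case 3.} Let $p\notin S$, and suppose that
$v_p(c_i)\ne0$. Take $(u,w)=(e_i+c_ip^{nk},1)$ with $k$ large. Then
$(u-e_iw)/c_i$ is an $n$-th power. For $j\ne i$, the number
$(u-e_jw)/c_j=(e_i-e_j+c_ip^{nk})/c_j$ is a unit.

\smallskip
By Theorem~\ref{BM}, $V$ has a rational point with $(u,w)$ as close as we wish to
$(x_v,1)$ for all $v\in S$. Put $x=u/w$. If the approximation is good enough, then
$x-e_i\in c_i\QQ_v^{\times n}$ for all $v\in S$. Moreover,
\[
\frac{x-e_i}{c_i}=\frac{\Nm_{M/\QQ}(\mathbf{y}_i)}{\Nm_{M/\QQ}(\mathbf{y}_0)}\in N_M .
\]
Since $N_M\subseteq N_L$, it follows that $a(x-e_i)\in N_L$ exactly when
$ac_i\in N_L$, for each $(a,L)\in\PP$. Hence $\tau(x-e_i)=\tau(c_i)=\tau(z_i)$.
\end{proof}

\begin{rmk}\label{integers}
The proof uses the denominator $w$ as a second variable, which brings the problem
within the scope of Theorem~\ref{BM}. Over $\ZZ$ we would have to take $w=1$. For
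$M=\QQ(i)$ we would then need to find arbitrary admissible patterns
$x-e_1,\dots,x-e_r$ among the integers that are sums of two squares. Our method
does not address that problem.
\end{rmk}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{prop}\label{step}
Given a quantifier-free $\LL$-formula $\phi(x,y)$, one can compute a
quantifier-free formula equivalent in $\QQ$ to $\exists x\,\phi(x,y)$. If no norm
predicate is negated in $\phi$, then none is negated in the result.
\end{prop}

\begin{proof}
We may assume that $\phi$ is a conjunction of atomic and negated atomic formulas,
with centres $e_1(y),\dots,e_r(y)$, where $r\geq1$. Solutions with $x=e_i(y)$ are
accounted for by the formulas $\phi(e_i(y),y)$. So we may add to $\phi$ the
conditions $x\ne e_i(y)$.

Next we split into cases according to which of the equations $e_i(y)=e_j(y)$ hold,
and in each case we identify equal centres. We may then assume that $\phi$ includes
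the conditions $e_i(y)\ne e_j(y)$ for $i\ne j$.

Choose a frame such that $\PP$ contains every pair $(a,L)$ for which a formula
$a(x-e_i)\in N_L$ occurs in $\phi$, and such that $S$ contains every prime
mentioned in $\phi$. Then $\phi$ has the form
\[
\psi(y)\ \wedge\ \bigwedge_{v\in S}\theta_v(x,y)\ \wedge\
\bigwedge_{i=1}^r\beta_i\bigl(x-e_i(y)\bigr).
\]
Here $\psi$ does not involve $x$ and implies that the $e_i(y)$ are distinct. Each
$\theta_v$ is a $v$-formula whose centres are among the $e_i$. Each $\beta_i(z)$ is
a conjunction of conditions $az\in N_L$ and $az\notin N_L$ with $(a,L)\in\PP$, so
its truth value depends only on $\tau(z)$.

Let $Z$ be as in Proposition~\ref{types}(2), and compute the sets
$Z_i:=\{z\in Z:\beta_i(z)\}$. We claim that, for rational $y$, the formula
$\exists x\,\phi(x,y)$ is equivalent to
\begin{equation}\label{elim}
\psi(y)\ \wedge\bigvee_{(z_i)\in Z_1\times\dots\times Z_r}\ \bigwedge_{v\in S}\
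\exists x_v\in\QQ_v\ \Bigl(\theta_v(x_v,y)\wedge
\bigwedge_{i=1}^r x_v-e_i(y)\in z_i\QQ_v^{\times n}\Bigr).
\end{equation}

Suppose that $\phi(x,y)$ holds. Choose $z_i\in Z$ with $\tau(z_i)=\tau(x-e_i(y))$.
Then $z_i\in Z_i$, and \eqref{elim} holds with $x_v=x$ for all $v$.

Conversely, suppose that \eqref{elim} holds, with witnesses $z_i$ and $x_v$. No
$x_v$ is a centre, so by Lemma~\ref{local}(1) the formula $\theta_v$ holds on a
neighbourhood of $x_v$. Proposition~\ref{indep} gives $x\in\QQ$ in all these
neighbourhoods with $\tau(x-e_i(y))=\tau(z_i)$ for all $i$. Then
$\beta_i(x-e_i(y))$ holds for all $i$, and so does $\phi(x,y)$. This proves the
claim.

The formula in parentheses in \eqref{elim} is a $v$-formula. For $v=\infty$ this
uses that $n$ is even, so that the $n$-th powers are the positive numbers.
Lemma~\ref{local}(2) therefore removes the quantifiers $\exists x_v$. Norm
predicates survive only in $\psi$ and in the formulas $\phi(e_i(y),y)$, which gives
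the last assertion.
\end{proof}

\noindent\textbf{Theorem \ref{main}.}
\emph{The $\LL$-theory of $\QQ$ admits effective elimination of quantifiers and is
decidable.}

\begin{proof}
Put the given formula in prenex form, write $\forall$ as $\neg\exists\neg$, and
apply Proposition~\ref{step} to the quantifiers from the inside out. A sentence is
converted in this way into a Boolean combination of atomic statements about
explicit rational numbers. Equalities, inequalities and comparisons of valuations
can be checked directly. Being an $m$-th power in $\QQ_p$ can be checked by
Hensel's lemma, and membership in $N_L$ by \cite{Sim}.
\end{proof}

\section{Quadratic forms and non-norms}\label{sec:cons}

\subsection{Values of quadratic forms}

\begin{proof}[Proof of Theorem \ref{quad}]
We show that a quantifier-free $\LL$-definition of $q(\QQ^m)$ can be computed from
$q$. We use the Hasse--Minkowski theorem and the local classification of quadratic
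forms \cite[Chapter IV]{Ser}.

If $m=2$, then $q$ is equivalent to $a(X^2-dY^2)$ for some $a,d\in\QQ^\times$. Its
value set is $\QQ$ if $d$ is a square, and is $\{0\}\cup aN_{\QQ(\sqrt d)}$
otherwise.

If $m\ge3$, then $q$ is isotropic, hence universal, over $\QQ_v$ for all $v$
outside a computable finite set $\Sigma$. A nonzero rational number is a value of
$q$ exactly when it is a value over $\QQ_v$ for each $v\in\Sigma$. The nonzero
values over $\QQ_v$ form a computable union of square classes, so this condition is
a conjunction of $v$-formulas.

Decidability now follows from Theorem~\ref{main}. If multiplication were
definable, the field $\QQ$ would have a decidable theory, contrary to J.~Robinson's
theorem \cite{Rob}.
\end{proof}

\subsection{Definable sets}

We need a non-norm that cannot be told apart from $1$ at the places of $S$.

\begin{lem}\label{hidden}
Let $L\ne\QQ$ be Galois, and fix a frame with $(1,L)\in\PP$. There is
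$c\in\QQ^\times\setminus N_L$ with the following properties.
\begin{enumerate}
\item We have $c\in\QQ_v^{\times n}$ for all $v\in S$.
\item If $(a,L')\in\PP$ and $ac\in N_{L'}$, then $a\in N_{L'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose distinct primes $p_0,\dots,p_h\notin S$ in a Frobenius class that is
nontrivial on $L$, and put $c=p_1\cdots p_h$. The primes of $L$ above $p_1$ all
have the same residue degree $d>1$. Hence every element of $N_L$ has valuation
divisible by $d$ at $p_1$, and $c\notin N_L$.

Property (1) is Lemma~\ref{dichotomy}(1) with $e=1$. If $ac\in N_{L'}$, then an
element of $N_{L'}$ has valuation $1$ at $p_1$. By Lemma~\ref{dichotomy}(2) we get
$c\in N_{L'}$, and therefore $a\in N_{L'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
To prove (1), it suffices by Theorem~\ref{main} to treat a set $X\subseteq\QQ$
defined by a conjunction of atomic and negated atomic formulas. Its distinct
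centres are rational numbers $e_1,\dots,e_r$. Choose a frame for this formula as in
the proof of Proposition~\ref{step}.

Let $I$ be a component of $\RR\setminus\{e_1,\dots,e_r\}$ that contains a point
$x_0\in X$, and let $x_\infty\in I$. Apply Proposition~\ref{indep} with
$z_i=x_0-e_i$, with this $x_\infty$, and with $x_p=x_0$ for the primes $p\in S$. By
Lemma~\ref{local}(1), we obtain points of $X$ arbitrarily close to $x_\infty$. So
$X$ is dense in every component that it meets, and (1) follows.

For (2), suppose that such a definition exists. By Proposition~\ref{step},
$\QQ^\times\setminus N_L$ is then defined by a quantifier-free formula $\phi(x)$ in
which no norm predicate is negated. Let $e_1=0,e_2,\dots,e_r$ be distinct rational
numbers that include its centres. Choose a frame for $\phi$ with $(1,L)\in\PP$, and
let $c$ be as in Lemma~\ref{hidden}. For $v\in S$, choose $x_v\in\QQ_v^{\times n}$
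so close to $0$ that $1-x_v/e_i\in\QQ_v^{\times n}$ for $i\ge2$.

Apply Proposition~\ref{indep} twice, with $z_i=-e_i$ for $i\ge2$, first with
$z_1=c$ and then with $z_1=1$. We obtain $x,x'\in\QQ$, both close to every $x_v$,
such that
\[
\tau(x)=\tau(c),\qquad \tau(x')=\tau(1),\qquad
\tau(x-e_i)=\tau(x'-e_i)\quad(i\ge2).
\]
By Lemma~\ref{local}(1), the atomic subformulas of $\phi$ other than norm
predicates have the same truth values at $x$ and $x'$. By Lemma~\ref{hidden}(2),
every norm predicate of $\phi$ that holds at $x$ also holds at $x'$. Since
$x\notin N_L$, the formula $\phi(x)$ is true, and hence so is $\phi(x')$. But
$x'\in N_L$, which is a contradiction.

Finally we prove (3). Take a frame with $\PP=\{(1,L)\}$, and let $c$ be as in
Lemma~\ref{hidden}. Given $r$, use weak approximation to choose distinct
$e_1,\dots,e_r\in\QQ$ with $1-e_i\in\QQ_v^{\times n}$ for all $v\in S$. For
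$J\subseteq\{1,\dots,r\}$, put $z_i=1$ if $i\in J$ and $z_i=c$ otherwise.
Proposition~\ref{indep}, with $x_v=1$, gives $x\in\QQ$ such that $x-e_i\in N_L$
exactly when $i\in J$.
\end{proof}

\end{document}
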